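\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Endo}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\pdim}{\mathrm{p.dim}\,}
\newcommand{\gldim}{\mathrm{gl.dim}\,}
\newcommand{\rmod}{\mbox{mod-}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Boundedness of periods over finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Jensen, Lenzing and Schofield, the global dimension of a finite-dimensional algebra, when finite, is bounded in terms of the dimension of the algebra. No such bound exists for the periods of periodic modules, even for modules of dimension $2$ over algebras of dimension $4$. We prove that there is one for simple modules. For every $n$ there is an integer $N$ which is divisible by the period of every periodic simple module over every algebra of dimension at most $n$ over an algebraically closed field. The same integer bounds the twisted periods of all twisted periodic algebras of dimension at most $n$, and twisted periodicity, up to semisimple blocks, is an open condition. In contrast, the untwisted periods of periodic algebras of dimension $36$ are unbounded. As applications, we bound in terms of the dimension alone the integers $d$ for which a non-semisimple Iwanaga-Gorenstein algebra has a $d$-cluster tilting module, and we show that only finitely many fractional Calabi-Yau dimensions occur among the algebras of finite global dimension and given dimension.
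\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with how long a periodic projective resolution can run before it repeats. A nonzero module $X$ over a finite-dimensional algebra $A$ is {\it periodic} if $\Omega^i X \cong X$ for some $i \geq 1$, and the least such $i$ is its {\it period}. The algebra is {\it periodic} if it is periodic as a bimodule. It is {\it twisted periodic} if $\Omega^i_{A^e}(A) \cong A_{\sigma}$ for some $i \geq 1$ and some automorphism $\sigma$. Green, Snashall and Solberg \cite{GSS} showed that this happens precisely when all the simple modules are periodic. Periods have been computed for many families, including self-injective algebras of finite type \cite{Dug} and various tame algebras; see the survey \cite{ES}. Chan, Darp\"o, Iyama and Marczinzik \cite{CDIM} have constructed wild periodic algebras of arbitrarily large period, whose dimensions grow with the period.

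We address the boundedness problem: do the algebras of a given dimension have bounded periods? For finite resolutions the corresponding problem was solved by Jensen and Lenzing \cite{JL} and Schofield \cite{Sch}. The point is that having global dimension at most $g$ is an open condition on a noetherian space of algebras. Periodicity of modules is not an open condition. Examples of Schulz \cite{Schu} and of Gasharov and Peeva \cite{GP} give families of algebras and modules of constant dimension in which the period is the multiplicative order of a parameter. Enomoto's recent construction \cite{Eno} of a twisted periodic algebra that is not periodic shows that such parameters also affect bimodule resolutions. It turns out that they cannot make the periods of simple modules unbounded.

A related problem comes from higher Auslander-Reiten theory, where Darp\"o and Iyama \cite{DI} ask whether a non-semisimple algebra can have $d$-cluster tilting modules for infinitely many $d$. For self-injective algebras, Erdmann and Holm \cite{EH} showed that a single such module with $d \geq 2$ forces all modules to have bounded Betti numbers, but this gives no bound on $d$. Our main results (Corollary 2.4 and Theorems 3.4 and 3.5) are collected in the following theorem.

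\begin{therm} For every $n \geq 1$ there is an integer $N = N(n) \geq 1$ such that the following hold for every algebra $A$ of dimension at most $n$ over any algebraically closed field.
\begin{enumerate}
\item Every periodic simple $A$-module $S$ satisfies $\Omega^N S \cong S$.
\item If $A$ is twisted periodic, then $\Omega^N_{A^e}(A) \cong A_{\sigma}$ for some $\sigma$ in the identity component of $\Aut(A)$. Moreover, $\Omega^N X \cong X$ for every module $X$ without projective summands such that $\Ext^1_A(X,X) = 0$.
\item If $A$ is not semisimple, has finite injective dimension on at least one side, and has a $d$-cluster tilting module, then $d \leq N$.
\end{enumerate}
\end{therm}

In (1) the algebra need not be self-injective, and its other simple modules need not be periodic. In (2) and (3) the dimensions of the modules are not restricted. The twist in (2) cannot be removed, even when $A$ is periodic (Proposition 4.2). Part (3) gives a uniform answer to the question of Darp\"o and Iyama for Iwanaga-Gorenstein algebras. We do not settle their question for arbitrary algebras, and our proof does not produce an explicit value of $N$.

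The use of open subsets of a scheme of structure constants goes back to Gabriel \cite{Gab} and Schofield \cite{Sch}. The condition to which we apply it is that a given syzygy be simple or zero. This is open because a deformation of a simple module is again simple, and it controls the period because an algebra has few simple modules. The analogous argument for bimodules shows that twisted periodicity is open up to semisimple blocks (Theorem 3.3).

Throughout, $k$ denotes an algebraically closed field of arbitrary characteristic. Algebras over a field are finite-dimensional, and modules are finitely generated right modules. We write $J$ for the radical of $A$, $D = \Hom_k(-,k)$, and $A^e = A^{\mathrm{op}} \otimes_k A$. Syzygies are always taken in minimal projective resolutions. For an automorphism $\sigma$, the module $X_{\sigma}$ is $X$ with the right action twisted by $\sigma$, so that $X_{\sigma} \cong X \otimes_A A_{\sigma}$.

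\section{Syzygies in families of algebras}

Let $R$ be a commutative noetherian ring, and let $\Lambda$ be an $R$-algebra that is free of finite rank over $R$. A {\it lattice} is a $\Lambda$-module that is free of finite rank over $R$. For $x \in \Spec R$ we let $k(x)$ be an algebraic closure of the residue field at $x$. We call $\Lambda(x) = \Lambda \otimes_R k(x)$ and $M(x) = M \otimes_R k(x)$ the {\it fibers} at $x$.

By an {\it $i$-step resolution} of a lattice $M$ with {\it kernel} $X$ we mean an exact sequence of lattices
\begin{equation}
0 \rightarrow X \longrightarrow P_{i-1} \longrightarrow \cdots \longrightarrow P_0 \longrightarrow M \rightarrow 0
\end{equation}
in which the $P_j$ are projective over $\Lambda$. Such a sequence splits over $R$, so it remains an $i$-step resolution after any base change. If $R$ is a field, then $X$ is the direct sum of $\Omega^i M$ and a projective module. We begin with two standard ways of moving resolutions between fibers.

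\begin{lemma} Let $M$ be a lattice.
\begin{enumerate}
\item If $R$ is a complete discrete valuation ring with residue field $k$, then every $i$-step resolution of $M \otimes_R k$ is the reduction of an $i$-step resolution of $M$.
\item For any $R$ and any $x \in \Spec R$, every $i$-step resolution of $M(x)$ is obtained by base change from an $i$-step resolution of $M \otimes_R R'$, for some finitely generated $R$-subalgebra $R' \subseteq k(x)$.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.} (1) Since $R$ is complete, idempotents lift from matrix algebras over $\Lambda \otimes_R k$ to matrix algebras over $\Lambda$. Thus $P_0$ is the reduction of a projective lattice $\tilde{P}_0$. The map $P_0 \rightarrow M \otimes_R k$ lifts to a map $\tilde{P}_0 \rightarrow M$, which is onto by Nakayama's lemma. This map splits over $R$, so its kernel is a lattice which reduces to the kernel of $P_0 \rightarrow M \otimes_R k$. Now use induction on $i$.

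(2) Choose bases for $X$ and the $P_j$. Consider the matrices of the actions of a basis of $\Lambda$, of the differentials, of a $k(x)$-linear contracting homotopy, and of maps exhibiting each $P_j$ as a summand of a free module. Let $R'$ be generated by their entries. All the required identities between these matrices hold in $k(x)$, and hence in $R'$. $\Box$\\

We consider properties of pairs consisting of an algebra and a module over an algebraically closed field. We always require that a pair has the property if and only if its extension to a larger algebraically closed field does. Such extensions preserve minimal resolutions, induce bijections on the isomorphism classes of simple modules, and reflect isomorphism of modules. So the requirement is met by all the properties used below.

\begin{lemma} Let $M$ be a lattice, and let $U$ be the set of $x \in \Spec R$ for which $(\Lambda(x), M(x))$ has a given property. Then $U$ is open if the following two conditions hold.
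\begin{enumerate}
\item Let $R \rightarrow \OO$ be a homomorphism to a complete discrete valuation ring with algebraically closed residue field. If the closed point of $\Spec \OO$ maps into $U$, then so does the generic point.
\item For each $x \in U$ there is a finitely generated $R$-subalgebra $R' \subseteq k(x)$ such that $\Spec R'$ maps into $U$.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.} Suppose that $x \neq y$ lies in the closure of $y$. There is a morphism from the spectrum of a discrete valuation ring to $\Spec R$ that sends the closed point to $x$ and the generic point to $y$ \cite[II, 7.1.9]{EGA}. We may enlarge this ring so that it is complete with algebraically closed residue field \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Thus (1) shows that $U$ is stable under generization. In (2), the morphism $\Spec R' \rightarrow \overline{\{x\}}$ is dominant and of finite type. By Chevalley's theorem, $U$ therefore contains a nonempty open subset of $\overline{\{x\}}$ for each $x \in U$. These two properties characterize the open subsets of $\Spec R$ \cite[Theorem 24.2]{Mat}. $\Box$\\

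We can now bound the position of the first simple syzygy of an arbitrary module.

\begin{therm} \
\begin{enumerate}
\item For each lattice $M$ and each $i \geq 1$, the following set is open in $\Spec R$:
$$U_i = \{ x \ |\ \Omega^i (M(x)) \mbox{ is simple or zero} \}.$$
\item For each $n$ there is an integer $b = b(n) \geq 1$, independent of $k$, with the following property. Let $A$ be a $k$-algebra and $M$ an $A$-module, both of dimension at most $n$. If $\Omega^i M$ is simple or zero for some $i \geq 1$, then it is so for some $i$ with $1 \leq i \leq b$.
\end{enumerate}
\end{therm}

\noindent
{\it Proof.} (1) A point $x$ lies in $U_i$ if and only if $M(x)$ has an $i$-step resolution, not necessarily minimal, whose kernel $X$ is simple or zero. Indeed, $\Omega^i(M(x))$ is a summand of any such kernel. By Burnside's theorem, $X$ is simple or zero if and only if the action map $\Lambda(x) \rightarrow \Endo_{k(x)}(X)$ is onto.

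To verify the first condition of Lemma 2.2 we may take $R = \OO$, with residue field $k$. Lift a resolution with simple or zero kernel $X$ by Lemma 2.1(1), and let $\tilde{X}$ be the kernel of the lifted resolution. As $\tilde{X}$ is free over $\OO$, the action map $\Lambda \rightarrow \Endo_{\OO}(\tilde{X})$ reduces to the surjection $\Lambda \otimes_{\OO} k \rightarrow \Endo_k(X)$. By Nakayama's lemma it is onto, and it remains onto in the fiber at the generic point. Hence the generic point lies in $U_i$.

For the second condition, let $x \in U_i$ and use Lemma 2.1(2) to define the resolution over $R'$, with kernel $X'$. Choose elements of $\Lambda(x)$ that act as the matrix units with respect to a basis of $X'$, and adjoin their coordinates to $R'$. Then $\Lambda \otimes_R R' \rightarrow \Endo_{R'}(X')$ is onto, and so it is onto in every fiber.

(2) There are only finitely many possibilities for $r = \dim A$ and $s = \dim M$, so we may fix them. Take the polynomial ring over $\mathbb{Z}$ whose variables are the structure constants of a multiplication of rank $r$, the coordinates of a unit, and the entries of $r$ matrices of size $s$. Let $R$ be its quotient by the equations which say that these data define an algebra and a module. Then $R$ is noetherian and carries a tautological algebra and lattice. Every pair $(A,M)$ of the given dimensions, over any algebraically closed field, is a scalar extension of one of the fibers. By (1), the sets $U_1 \cup \cdots \cup U_i$ form an ascending chain of open subsets of $\Spec R$. The chain is constant from some index $b$ on, which is the assertion. $\Box$\\

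\begin{coro} Let $\dim A \leq n$ and $b = b(n)$.
\begin{enumerate}
\item Every periodic simple $A$-module has period at most $nb$.
\item If $\dim M \leq n$ and $\pdim M < \infty$, then $\pdim M < (n+1)b$.
\end{enumerate}
\end{coro}

\noindent
{\it Proof.} There are at most $n$ simple $A$-modules, and each has dimension at most $n$.

(1) Let $S$ be simple of period $p$. No syzygy of $S$ is zero. The modules $\Omega^i S$ for $0 \leq i < p$ are pairwise nonisomorphic: if $\Omega^i S \cong \Omega^j S$ with $i < j < p$, then $\Omega^{p-j+i}S \cong S$. Let $0 = i_0 < i_1 < \cdots < i_t = p$ be the indices between $0$ and $p$ at which the syzygy is simple. Then $t \leq n$. Theorem 2.3(2), applied to the simple module $\Omega^{i_j}S$, gives $i_{j+1} - i_j \leq b$. Hence $p \leq nb$.

(2) The simple modules among the syzygies of $M$ have distinct projective dimensions, so there are at most $n$ of them. Apply Theorem 2.3(2) to $M$ and to each of these. The first zero syzygy then occurs at an index at most $(n+1)b$. $\Box$\\

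\noindent
{\bf Remark.} A bound as in part (2) is known; see \cite{JL, Sch}. We include the statement in order to have a single constant in Theorem 1.1.

\section{Bimodule resolutions and cluster tilting modules}

We first recall how the bimodule resolution of $A$ is related to the resolutions of the simple modules. Part (1) of the next lemma is due to Happel \cite{Hap2}, and part (2) to Green, Snashall and Solberg \cite{GSS}. We give the short proofs, since our algebras need not be basic or connected.

\begin{lemma} Let $A$ be a $k$-algebra.
\begin{enumerate}
\item For each simple module $S$ we have $S \otimes_A \Omega^i_{A^e}(A) \cong \Omega^i S$. In particular, the projective dimension of $A$ over $A^e$ equals $\gldim A$.
\item If $\Omega^p S \cong S$ for all simple modules $S$, then $\Omega^p_{A^e}(A) \cong A_{\sigma}$ for some automorphism $\sigma$.
\end{enumerate}
\end{lemma}

\noindent
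{\it Proof.} (1) Let $P_{\bullet} \rightarrow A$ be the minimal bimodule resolution. It splits as a complex of left modules and as a complex of right modules. Thus its syzygies are projective on either side, and $S \otimes_A P_{\bullet}$ is a projective resolution of $S$ with $i^{th}$ kernel $S \otimes_A \Omega^i_{A^e}(A)$. The radical of $A^e$ is $J \otimes A + A \otimes J$, so $S \otimes_A P_{\bullet} \otimes_A A/J$ has zero differential. Hence $S \otimes_A P_{\bullet}$ is minimal. The last statement follows from Nakayama's lemma.

(2) Put $L = \Omega^p_{A^e}(A)$. It is a projective left module with $\dim (S \otimes_A L) = \dim S$ for all simple $S$, so $L \cong A$ as left modules. The right action is then given by an algebra endomorphism $\sigma$ of $A$. As a right module, $L$ is projective and maps onto $A/J \otimes_A L \cong A/J$. It therefore has $A_A$ as a summand and is faithful. So $\sigma$ is injective, and hence bijective. $\Box$\\

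A periodic algebra can deform to a semisimple one, as $k[t]/(t^2)$ does. For this reason semisimple blocks have to be allowed in the openness statement.

\begin{lemma} The following are equivalent for a $k$-algebra $A$.
\begin{enumerate}
\item $A \cong A_0 \times A_s$ with $A_0$ twisted periodic and $A_s$ semisimple, where either factor may be zero.
\item For some $i \geq 1$ and some automorphism $\sigma$, the bimodule $A$ has an $i$-step resolution with kernel $A_{\sigma}$.
\item $A$ is self-injective and its nonprojective simple modules are periodic.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.} Assume (1). By doubling the twisted period we obtain a resolution as in (2) for $A_0$, with $i \geq 2$. Add a copy of the identity map of the projective bimodule $A_s$ at each end. This gives (2).

Assume (2). Tensoring the resolution with a module $X$ gives an $i$-step resolution of $X$ with kernel $X_{\sigma}$. Every module is of the form $X_{\sigma}$, so every module embeds in a projective module. Applied to $DA$, this shows that $A$ is self-injective. If $S$ is simple and not projective, then so is $S_{\sigma}$, and therefore $\Omega^i S \cong S_{\sigma}$. Since twisting permutes the finitely many simple modules, (3) follows.

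Assume (3). A simple projective module is also injective, so it belongs to a semisimple block. Lemma 3.1(2) applies to the product of the other blocks, with $p$ a common multiple of the periods. This gives (1). $\Box$\\

\begin{therm} Let $R$ be a commutative noetherian ring and $\Lambda$ an $R$-algebra that is free of finite rank. The set of $x \in \Spec R$ for which $\Lambda(x)$ satisfies the conditions of Lemma 3.2 is open.
\end{therm}

\noindent
{\it Proof.} Condition (3) of Lemma 3.2 is unaffected by extensions of algebraically closed fields, so Lemma 2.2 is available. We check its hypotheses using condition (2), viewing $\Lambda$ as a lattice over $\Lambda^{\mathrm{op}} \otimes_R \Lambda$.

Let $R = \OO$ be a complete discrete valuation ring with residue field $k$, and put $A = \Lambda \otimes_{\OO} k$. By Lemma 2.1(1), a resolution of $A$ with kernel $A_{\sigma}$ lifts to a resolution of $\Lambda$ whose kernel $L$ reduces to $A_{\sigma}$. Choose $u \in L$ lifting $1 \in A_{\sigma}$. The two maps $\Lambda \rightarrow L$ given by $a \mapsto au$ and $a \mapsto ua$ are maps of free $\OO$-modules with bijective reductions, so both are bijective. The equation $ua = \tilde{\sigma}(a)u$ thus defines an automorphism $\tilde{\sigma}$ of $\Lambda$, and $L \cong \Lambda_{\tilde{\sigma}}$. Hence the fiber at the generic point satisfies condition (2).

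For the second hypothesis, apply Lemma 2.1(2), and adjoin to $R'$ the matrix entries of $\sigma$, of an isomorphism between the kernel and $\Lambda(x)_{\sigma}$, and of their inverses. $\Box$\\

We now fix the constant of Theorem 1.1. With $b = b(n)$ as in Theorem 2.3, set
\begin{equation}
p = ((n+1)b)!\, , \qquad c = (2^{n^3})!\, , \qquad N = N(n) = pc.
\end{equation}
By Corollary 2.4(1), every periodic simple module over an algebra of dimension at most $n$ has period dividing $p$. This proves Theorem 1.1(1). The next proof uses the known principle that a connected group of automorphisms cannot move a rigid object (cf. \cite{HS}).

\begin{therm} Let $A$ be twisted periodic with $\dim A \leq n$.
\begin{enumerate}
\item $\Omega^N_{A^e}(A) \cong A_{\sigma}$ for some $\sigma$ in the identity component $G$ of $\Aut(A)$.
\item If $X$ has no projective summands and $\Ext^1_A(X,X) = 0$, then $\Omega^N X \cong X$.
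\end{enumerate}
\end{therm}

\noindent
{\it Proof.} (1) All simple modules are periodic by Lemma 3.1(1), and their periods divide $p$. By Lemma 3.1(2) we have $\Omega^p_{A^e}(A) \cong A_{\rho}$ for an automorphism $\rho$. Twisting preserves minimal resolutions, so $\Omega^{pc}_{A^e}(A) \cong A_{\rho^c}$.

The algebra endomorphisms of $A$ form a closed subset of $\Endo_k(A)$, defined by at most $n^3$ equations of degree at most $2$ together with some linear equations. By B\'ezout's inequality \cite[Example 12.3.1]{Ful}, this set has at most $2^{n^3}$ irreducible components. The same is then true of its open subset $\Aut(A)$. Thus the order of $\Aut(A)/G$ divides $c$, and $\sigma = \rho^c$ lies in $G$.

(2) Fix a basis of $X$. Then $g \mapsto X_g$ is a morphism from $G$ to the variety of $A$-module structures on $k^{\dim X}$. We have $\Ext^1_A(X_g,X_g) = 0$ for every $g$, so the isomorphism class of $X_g$ is open in this variety by Voigt's lemma \cite[\S 1]{Gab}. The preimages of these classes partition $G$ into open sets. As $G$ is connected, $X_g \cong X$ for all $g \in G$.

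By (1), the module $X_{\sigma} \cong X \otimes_A \Omega^N_{A^e}(A)$ is the direct sum of $\Omega^N X$ and a projective module. Since $X_{\sigma} \cong X$, the projective summand is zero. $\Box$\\

Recall that an $A$-module $M$ is {\it $d$-cluster tilting} if
$$\mathrm{add}(M) = \{X \ |\ \Ext^i_A(M,X) = 0 \mbox{ for } 0 < i < d\} = \{X \ |\ \Ext^i_A(X,M) = 0 \mbox{ for } 0 < i < d\}.$$
We use two published results. The first is Iyama's criterion \cite{Iya}: a generator-cogenerator $M$ with $\Ext^i_A(M,M) = 0$ for $0<i<d$ is $d$-cluster tilting if and only if $\gldim \Endo_A(M) \leq d+1$. The second is the theorem of Erdmann and Holm \cite{EH}: if a self-injective algebra has a $d$-cluster tilting module for some $d \geq 2$, then the terms of the minimal projective resolution of each module have bounded dimension. To pass from boundedness to periodicity we reduce to a finite field and count, as Alperin \cite{Alp} does for group algebras.

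\begin{therm} Let $A$ be a non-semisimple algebra with $\dim A \leq n$ that has finite injective dimension on at least one side. If $A$ has a $d$-cluster tilting module, then $d \leq N$.
\end{therm}

\noindent
{\it Proof.} We may assume $d \geq 2$. Let $M$ be $d$-cluster tilting. Replacing $(A,M)$ by $(A^{\mathrm{op}}, DM)$ if necessary, we may also assume that $g = \pdim DA$ is finite. If $g \geq 1$, then $\Ext^g_A(DA,A) \neq 0$. Both $A$ and $DA$ lie in $\mathrm{add}(M)$, so Corollary 2.4(2) gives $d \leq g < (n+1)b \leq N$. From now on $A$ is self-injective, and we take $M$ to have $A$ as a summand.

We first change the field. Choose a finitely generated subring $R \subseteq k$, an $R$-algebra $\Lambda$ free of finite rank, and a lattice $L$ having $\Lambda$ as a summand, such that $A = \Lambda \otimes_R k$ and $M = L \otimes_R k$. After adjoining finitely many elements to $R$, the $\Lambda$-module $\Hom_R(\Lambda,R)$ is projective, and $\Lambda$ has a nonzero nilpotent ideal that is a direct summand over $R$. Then every fiber $\Lambda(x)$ is self-injective and not semisimple, and $L(x)$ is a generator-cogenerator.

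Let $F_{\bullet}$ be a resolution of $L$ by finitely generated free $\Lambda$-modules. It splits over $R$, so the complex $C = \Hom_{\Lambda}(F_{\bullet},L)$ of free $R$-modules computes the self-extensions of $L$ after any base change. Inverting a nonzero element of the domain $R$, we may assume that $C^{j-1} \rightarrow C^j$ has free cokernel for all $j \leq d$. The cohomology of $C$ in degrees less than $d$ is then projective over $R$ and commutes with base change. It vanishes in degrees $0<j<d$, since it does so over $k$. Thus $\Ext^j_{\Lambda(x)}(L(x),L(x)) = 0$ for these $j$ and all $x$. In degree zero we find that $\Gamma = \Endo_{\Lambda}(L)$ has fibers $\Endo_{\Lambda(x)}(L(x))$, and we may assume that $\Gamma$ is free over $R$.

By Iyama's criterion and Lemma 3.1(1), the algebra $\Gamma \otimes_R k = \Endo_A(M)$ has a projective bimodule resolution of length at most $d+1$. Enlarge $R$ so that this resolution is defined over $R$, as in Lemma 2.1(2). All the properties arranged above survive this base change. Every fiber of $\Gamma$ now has global dimension at most $d+1$, so $L(x)$ is $d$-cluster tilting for every $x$. A maximal ideal of $R$ has finite residue field, and $N$ does not depend on the field. We may therefore assume that $k$ is the algebraic closure of a finite field.

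Now $A$ and its simple modules are defined over some finite subfield $k_0 \subseteq k$, and hence so are all the syzygies of the simple modules. Let $S$ be simple and not projective. By the theorem of Erdmann and Holm, the modules $\Omega^i S$ have bounded dimension. Over $k_0$ there are only finitely many modules of bounded dimension, so $\Omega^i S \cong \Omega^j S$ for some $i<j$. Applying $\Omega^{-i}$ shows that $S$ is periodic. By Lemma 3.2 we have $A \cong A_0 \times A_s$ with $A_0$ twisted periodic and $A_s$ semisimple.

The module $M$ is not projective. Otherwise every module would lie in $\mathrm{add}(M)$, and $A$ would be semisimple. Let $X$ be an indecomposable nonprojective summand of $M$. It is an $A_0$-module, and $\Ext^1_A(X,X) = 0$ because $d \geq 2$. Theorem 3.4(2) now gives
$$\Ext^N_A(X,X) \cong \underline{\Hom}_A(\Omega^N X, X) \cong \underline{\Endo}_A(X) \neq 0.$$
Hence $d \leq N$. $\Box$\\

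\noindent
{\bf Remarks.} (1) Take $R = \mathbb{Z}$ in Theorem 3.3. If a ring that is free of finite rank over $\mathbb{Z}$ is twisted periodic in one characteristic, then, up to semisimple blocks, it is so in characteristic zero and in all but finitely many positive characteristics.

(2) Suppose that a non-semisimple algebra $A$ has $d$-cluster tilting modules for infinitely many $d$. Then $\Ext^i_A(DA,A) = 0$ for all $i \geq 1$, and by Theorem 3.5 its injective dimension is infinite on both sides. We do not know whether such an algebra exists.

\section{Examples and concluding remarks}

We start with an application to Calabi-Yau dimensions. Let $A$ have finite global dimension, and let $\nu = - \otimes^{\mathbf{L}}_A DA$ be the Serre functor of $D^b(\rmod A)$. The algebra is {\it twisted $(m,\ell)$-Calabi-Yau} if $\nu^{\ell}(A) \cong A[m]$, where $\ell \geq 1$. Necessarily $m \geq 0$. The connection between this property and twisted periodicity of the trivial extension $T(A) = A \ltimes DA$, which we use in the proof, is due to Chan, Darp\"o, Iyama and Marczinzik \cite{CDIM}.

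\begin{coro} Let $A$ be a nonzero twisted $(m,\ell)$-Calabi-Yau algebra of finite global dimension with $\dim A \leq n$, and put $N = N(2n)$. Then $A$ is twisted $(N-a,a)$-Calabi-Yau for an integer $a$ with $1 \leq a \leq N$, and $m/\ell = (N-a)/a$. In particular, only finitely many ratios $m/\ell$ occur for each $n$.
\end{coro}

\noindent
{\it Proof.} Grade $T(A)$ with $A$ in degree $0$ and $DA$ in degree $1$. By Happel's theorem \cite{Hap1}, the inclusion of the modules concentrated in degree $0$ extends to a triangle equivalence from $D^b(\rmod A)$ to the stable category of graded $T(A)$-modules. Comparing Serre functors, $\nu$ corresponds to $F\Omega$, where $F$ shifts the grading by one step and $\Omega = [-1]$.

The autoequivalence $\nu^{\ell}[-m] = F^{\ell}\Omega^{\ell+m}$ fixes $A$. It therefore preserves $\rmod A$ and permutes the simple modules. Forgetting the grading, we see that all simple $T(A)$-modules are periodic. By Theorem 1.1(1), for each simple $A$-module $S$ there is an integer $a_S$ with $\Omega^N S \cong F^{-a_S}S$. Computing the degree of the simple module $\Omega^{N(\ell+m)}S$ in two ways gives $a_S(\ell+m) = \ell N$. So $a = a_S$ is independent of $S$, and it satisfies $1 \leq a \leq N$ and $m/\ell = (N-a)/a$. Finally, $\nu^a[a-N] = F^a\Omega^N$ fixes every simple $A$-module. It thus restricts to an autoequivalence of $\rmod A$ that fixes every indecomposable projective module, whence $\nu^a(A) \cong A[N-a]$. $\Box$\\

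The remaining examples show that the hypotheses of Theorem 1.1 cannot be relaxed in the obvious ways. Following Schulz \cite{Schu}, let $q \in k^{\times}$ and
$$A_q = k\langle x,y\rangle/(x^2,\ y^2,\ xy+qyx).$$
This algebra has dimension $4$. For $\lambda \in k^{\times}$, the right ideal $M_{\lambda} = (x+\lambda y)A_q$ has dimension $2$. From $(x+\lambda y)(x+\mu y) = (\lambda - q\mu)yx$ we get $\Omega M_{\lambda} \cong M_{\lambda/q}$. The modules $M_{\lambda}$ have distinct annihilators, so they are pairwise nonisomorphic. If $q$ has order $r$, then $M_1$ has period $r$. Thus Theorem 1.1(1) fails for modules of length two.

The one-point extension of $A_q$ by $M_1$ has dimension $7$, and it has a simple module whose first syzygy is $M_1$. The resolution of this simple module has period $r$ from the first syzygy on. So the theorem also fails for simple modules that are only eventually periodic.

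Finally, the bound on twisted periods does not extend to periods.

\begin{propos} The periods of the periodic algebras of dimension $36$ over algebraically closed fields are unbounded.
\end{propos}

\noindent
{\it Proof.} By \cite[Theorem 4.3]{Eno}, there is a complex algebra $A$ of dimension $36$ that is twisted periodic but not periodic. Write $\Omega^i_{A^e}(A) \cong A_{\sigma}$. Choose a finitely generated subring $R \subseteq \mathbb{C}$ and a form $\Lambda$ of $A$ over $R$ such that $\sigma^{\pm 1}$, the ideal $J$, a decomposition of $A/J$ into matrix algebras, and the first $i$ steps of the minimal bimodule resolution are all defined over $R$. Enlarging $R$, we may assume that the inclusions of the images of the differentials in the radicals also hold over $R$. The resolution is then minimal in every fiber, so the $(ij)^{th}$ bimodule syzygy of $\Lambda(x)$ is $\Lambda(x)_{\sigma^j}$ for all $x$ and all $j \geq 1$.

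If $x$ is a closed point, then $\sigma$ specializes to an automorphism defined over a finite field. It has finite order, so $\Lambda(x)$ is periodic. Suppose that the periods of all these fibers divide one integer $j$. Then $\sigma^j$ is inner at every closed point. The set of points at which $\sigma^j$ is inner is the image of an $R$-scheme of finite type, namely the scheme of units $u$ with $\sigma^j(a)u = ua$ for all $a$. It is therefore constructible. A constructible subset of the Jacobson scheme $\Spec R$ that contains all closed points is the whole space. Hence $\sigma^j$ is inner on $A$, and $A$ is periodic. This is a contradiction. $\Box$\\

The only ineffective step in our arguments is the use of the ascending chain condition in Theorem 2.3(2). By (3.1), an explicit value of $b(n)$ would make every bound in this article explicit. We do not know whether $b(n)$ can be chosen to be a computable function, even if one considers only self-injective algebras. A computable bound in that case would give an algorithm for deciding whether an algebra is twisted periodic.

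\end{document}
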